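# Positivity for automorphism orbits of tuples in finite abelian p-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anil Kumar proved that the number of automorphism orbits of pairs in a finite abelian $p$-group of given type is a polynomial in $p$ with non-negative coefficients. We prove this for tuples of every length. We give a combinatorial interpretation of the coefficients and determine the degree and leading coefficient. Two natural refinements fail: positivity fails for pairs in a characteristic subgroup, and polynomiality fails when the orbit of each entry of a long tuple is prescribed. We also answer a question of Calvert, Dutta and Prasad on the degeneration order.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $F$. Unless stated otherwise, $F$ is finite of order $q$. For a partition $\lambda$ put
$$A_\lambda=\bigoplus_j R/\pi^{\lambda_j}R,\qquad G_\lambda=\operatorname{Aut}_R(A_\lambda),\qquad N_{\lambda,k}=|G_\lambda\backslash A_\lambda^k|,$$
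where the action is diagonal. Finite abelian $p$-groups are the case $R=\mathbb Z_p$.

Write $n=\lambda_1$, let $m_i$ be the multiplicity of $i$ in $\lambda$, and put $\lambda'_i=\sum_{j\ge i}m_j$. We write $[k]=\{1,\dots,k\}$, and $M[\pi^s]$ for the kernel of $\pi^s$ on a module $M$.

### Previous results

For $k=1$ the orbits were described by Miller and Birkhoff, and $N_{\lambda,1}=\prod_j(\lambda_j-\lambda_{j+1}+1)$; see [DP].

For $k=2$, Anilkumar and Prasad [AP] proved that $N_{\lambda,2}$ is a monic polynomial of degree $\lambda_1$ in $\mathbb Z[q]$. They also proved polynomiality for the number of orbits on a product of any two orbits. They conjectured that $N_{\lambda,2}$ has non-negative coefficients, and this is the main theorem of Anil Kumar [AK].

For general $k$, Calvert, Dutta and Prasad [CDP] obtained qualitative results on the poset of orbits. To my knowledge, even the polynomiality of $N_{\lambda,k}$ for general $\lambda$ had not been established for any $k\ge3$.

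### The main theorem

For $S\subseteq[k]$, let $<_S$ be the total order on $[k]$ that lists first $S$ and then its complement, each in increasing order. For $S'\subseteq[k]$ put
$$\operatorname{inv}(S,S')=\#\{(a,b): a\in S',\ b\in[k]\setminus S',\ a<_S b\}.$$
For $m\ge0$ define a matrix $T_m$, indexed by $0\le d,e\le k$, by
$$T_m(d,e)=\sum_{u=0}^{m}q^{(d-u)(k-e-u)}\binom du_q\binom{k-d}{k-e-u}_q .$$
Gaussian binomial coefficients outside their usual range are zero.

**Theorem 1.** For every partition $\lambda$ and every $k\ge1$,
$$N_{\lambda,k}=(T_0T_{m_1}\cdots T_{m_n})(0,0)=\sum_{(S_1,\dots,S_n)}q^{\sum_{i=1}^n\operatorname{inv}(S_{i-1},S_i)}. \tag{1}$$
Here $S_0=S_{n+1}=\emptyset$, and the sum is over all sequences of subsets of $[k]$ with $|S_i\setminus S_{i+1}|\le m_i$ for $1\le i\le n$.

In particular, $N_{\lambda,k}$ is a polynomial in $q$ with non-negative integer coefficients that do not depend on $R$. Moreover, with $h=\lfloor k/2\rfloor$ and $c_i=\min(\lambda_i',h)$:

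1. Its degree is $\delta=\sum_i c_i(k-c_i)$.
2. Its leading coefficient is $1$ for even $k$, and $\prod_{j>h}(\lambda_j-\lambda_{j+1}+1)$ for odd $k$.
3. The coefficients of $1,q,\dots,q^\delta$ are all strictly positive.

The case $k=2$ contains the theorem of [AK], which our proof does not use.

### Limits of positivity and polynomiality

Let $\mathcal W_\lambda$ be the set of integer vectors $w$ with $0\le w_j\le\lambda_j$ for which both $(w_j)$ and $(\lambda_j-w_j)$ are weakly decreasing. Each such $w$ gives a characteristic submodule
$$C_w=\bigoplus_j\pi^{w_j}R/\pi^{\lambda_j}R.$$
The $G_\lambda$-orbits in $A_\lambda$ can be labelled $O_w$, $w\in\mathcal W_\lambda$, so that $C_w=\bigsqcup_{w'\ge w}O_{w'}$, with the componentwise order ([DP]; [AP, §2]).

**Theorem 2.**

(a) For all partitions $\lambda,\mu$ and all $w\in\mathcal W_\lambda$, the number of $G_\lambda$-orbits on $\operatorname{Hom}(A_\mu,C_w)$ is a polynomial in $\mathbb Z[q]$ independent of $R$. In particular this holds for $C_w^k$.

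(b) Let $\lambda=(3s,2s,s)$ and $C=A_\lambda[\pi^s]$. The coefficient of $q^{s-2}$ in $|G_\lambda\backslash C^2|$ is $-s^4/12+O(s^3)$. It is therefore negative for all large $s$.

In [AP], $N_{\lambda,2}$ is a sum of polynomials counting orbits on the products $O_w\times O_{w'}$. For longer tuples, the corresponding summands can encode the point count of any variety, although their sum is given by (1).

**Theorem 3.** Let $X$ be a finite system of polynomial equations over $\mathbb Z$. There are a partition $\lambda$, an integer $k$, and rational functions $\rho_{\mathbf w}\in\mathbb Q(t)$ without poles in $(1,\infty)$ such that, for every $R$ with finite residue field $F$,
$$|X(F)|=\sum_{\mathbf w=(w^1,\dots,w^k)\in\mathcal W_\lambda^k}\rho_{\mathbf w}(q)\,\bigl|G_\lambda\backslash(O_{w^1}\times\dots\times O_{w^k})\bigr|.$$
Consequently, for some $\lambda$ and $\mathbf w$, the orbit count on the right for $R=\mathbb Z_p$ is not a polynomial in $p$. It is not even polynomial on residue classes.

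### The degeneration order

A tuple $x$ *degenerates* to $y$ if an endomorphism maps $x$ to $y$. For reduced countably generated torsion modules, this partially orders the orbits of $k$-tuples [CDP].

In [CDP, §1] it is asked whether, for fixed Ulm invariants and $k>1$, there is an order-preserving correspondence between these posets as $R$ varies over rings with the same residue field. The answer is yes for $k=2$ and no for every $k\ge3$.

**Theorem 4.**

(a) Let $R,R'$ be discrete valuation rings whose residue fields have the same cardinality, possibly infinite. Reduced countably generated torsion modules over $R$ and $R'$ with the same Ulm invariants have isomorphic posets of orbits of pairs.

(b) Let $k\ge3$ and let $p$ be prime. There is no order-preserving bijection between the posets of orbits of $k$-tuples in the $\mathbb Z_p$-module $(\mathbb Z/p^2)^k$ and in the $\mathbb F_p[[t]]$-module $(\mathbb F_p[t]/t^2)^k$.

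## 2. Orbits as chains of lattices

In this section $F$ is arbitrary and $A$ is a reduced countably generated torsion $R$-module. Put $A(\alpha)=\pi^\alpha A$ for ordinals $\alpha$, and fix $\tau$ with $A(\tau)=0$. The Ulm invariants of $A$ are
$$f_\alpha=\dim_F A(\alpha)[\pi]/A(\alpha+1)[\pi].$$
For $A=A_\lambda$ we take $\tau=n$, and $f_{i-1}=m_i$. Infinite ordinals are needed only for Theorem 4(a).

Regard $x\in A^k$ as a homomorphism $R^k\to A$, and put $L_\alpha(x)=x^{-1}(A(\alpha))$. We use two facts from [CDP, §§2–4], the first of which is Barker's criterion:

- $x$ and $y$ lie in the same orbit if and only if $L_\alpha(x)=L_\alpha(y)$ for all $\alpha$.
- $x$ degenerates to $y$ if and only if $L_\alpha(x)\subseteq L_\alpha(y)$ for all $\alpha$.

By a *chain* we mean a family $(L_\alpha)$ of submodules of finite colength in $R^k$ such that
$$L_0=R^k,\qquad \pi L_\alpha\subseteq L_{\alpha+1}\subseteq L_\alpha,\qquad L_\alpha=L_\tau\ \ (\alpha\ge\tau),$$
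and $L_\gamma=\bigcap_{\alpha<\gamma}L_\alpha$ for limit ordinals $\gamma$. A chain is *admissible* if
$$\dim_F\frac{\pi L_\alpha\cap L_{\alpha+2}}{\pi L_{\alpha+1}}\le f_\alpha\quad\text{for all }\alpha. \tag{2}$$

**Proposition 5.** The map $x\mapsto(L_\alpha(x))$ identifies the poset of orbits in $A^k$ with the poset of admissible chains under termwise inclusion.

The proof is a form of the Kaplansky–Mackey extension argument from Ulm's theorem [Ka]. Embedding results of this kind belong to the theory of valuated groups; compare [HRW].

*Proof.* By the two facts above, we only need to determine the image of the map.

For a module $B$ with a descending filtration satisfying $\pi B(\alpha)\subseteq B(\alpha+1)$, put
$$U_\alpha(B)=\{b\in B(\alpha):\pi b\in B(\alpha+2)\}/B(\alpha+1).$$
If $C\subseteq B$ has the induced filtration, then $U_\alpha(C)\subseteq U_\alpha(B)$. A class represented by $b$ lies in $U_\alpha(C)$ exactly when $b\in C(\alpha)+B(\alpha+1)$.

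Since $A(\alpha+2)=\pi A(\alpha+1)$, every class in $U_\alpha(A)$ has a representative killed by $\pi$. Hence $\dim U_\alpha(A)=f_\alpha$.

Given a chain, put $B=R^k/L_\tau$ and $B(\alpha)=L_\alpha/L_\tau$. Multiplication by $\pi$ on $R^k$ identifies $U_\alpha(B)$ with the space in (2). If the chain comes from a tuple, then $B$ is a submodule of $A$ with the induced filtration, so (2) holds.

Conversely, assume (2). For a nonzero element of $B$ or $A$, let its *value* $v$ be the index of the last filtration term containing it, and put $v(0)=\infty$. It suffices to construct a value-preserving homomorphism $B\to A$, since its composite with $R^k\to B$ has the given chain. As $B$ has finite length, it suffices to extend any value-preserving $\phi:C\to A$, with $C\subsetneq B$, to a larger submodule.

Choose $b\notin C$ with $\pi b\in C$. Only finitely many values occur in $B$, so we may assume that $\alpha=v(b)$ is maximal in the coset $b+C$. Then $b\notin C(\alpha)+B(\alpha+1)$. We claim that there is an element $y$ with
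$$y\in A(\alpha),\qquad y\notin\phi(C(\alpha))+A(\alpha+1),\qquad \pi y=\phi(\pi b). \tag{3}$$

Since $\phi(\pi b)\in A(\alpha+1)$, there is $y_0\in A(\alpha)$ with $\pi y_0=\phi(\pi b)$. Suppose that $y_0$ fails (3). Then $y_0-\phi(c)\in A(\alpha+1)$ for some $c\in C(\alpha)$, and hence $\pi(b-c)\in B(\alpha+2)$. So $b-c$ represents a class in $U_\alpha(B)\setminus U_\alpha(C)$. Therefore
$$\dim U_\alpha(\phi C)=\dim U_\alpha(C)<\dim U_\alpha(B)\le f_\alpha.$$
Choose $z\in A(\alpha)[\pi]$ representing a class outside $U_\alpha(\phi C)$. Then $y=y_0+z$ satisfies (3), which proves the claim.

Since $\{r\in R: rb\in C\}=\pi R$, the rule $b\mapsto y$ extends $\phi$ to $C+Rb$. For every unit $r$ and every $c\in C$,
$$v(rb+c)=\min(\alpha,v(c))=v(ry+\phi(c)).$$
So the extension preserves values. ∎

## 3. Proof of Theorem 1

### The matrix product

By Proposition 5, $N_{\lambda,k}$ counts the sequences
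$$R^k=L_0\supseteq L_1\supseteq\dots\supseteq L_n=L_{n+1}$$
with $\pi L_i\subseteq L_{i+1}$ and
$$\dim(\pi L_{i-1}\cap L_{i+1})/\pi L_i\le m_i\qquad(1\le i\le n). \tag{4}$$
Put $d_i=\dim L_{i-1}/L_i$. There are $\binom{k}{d_1}_q=T_0(0,d_1)$ choices of $L_1$ with a given $d_1$.

Suppose $L_0,\dots,L_i$ have been chosen, with $i\ge1$. The module $L_i$ is free of rank $k$, so $V=L_i/\pi L_i$ has dimension $k$. Its subspace $U=\pi L_{i-1}/\pi L_i$ has dimension $d=d_i$. Choosing $L_{i+1}$ with $d_{i+1}=e$ amounts to choosing a subspace $W\subseteq V$ of codimension $e$. Condition (4) says that $\dim(W\cap U)\le m_i$.

A subspace $W$ with $\dim(W\cap U)=u$ is determined by three choices:

- the $u$-dimensional subspace $W\cap U$ of $U$;
- the image $\overline W\subseteq V/U$, of dimension $k-e-u$;
- a linear lifting of $\overline W$ to $V/(W\cap U)$.

The number of such $W$ is therefore
$$\binom du_q\binom{k-d}{k-e-u}_q\,q^{(d-u)(k-e-u)}. \tag{5}$$
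Thus there are $T_{m_i}(d_i,d_{i+1})$ choices of $L_{i+1}$, whatever the earlier choices were. As $d_{n+1}=0$, we obtain
$$N_{\lambda,k}=\sum_{0\le d_1,\dots,d_n\le k}T_0(0,d_1)\prod_{i=1}^nT_{m_i}(d_i,d_{i+1}). \tag{6}$$
This is the first equality in (1).

### The sum over subsets

Fix $S\subseteq[k]$ of size $d$. Consider the sum of $q^{\operatorname{inv}(S,S')}$ over all $S'$ with $|S'|=e$ and $|S\setminus S'|=u$.

By the usual inversion formula for Gaussian coefficients, the pairs $(a,b)$ inside $S$ contribute the factor $\binom du_q$. The pairs outside $S$ contribute $\binom{k-d}{k-e-u}_q$. The remaining pairs have $a\in S\cap S'$ and $b\notin S\cup S'$, and there are always $(d-u)(k-e-u)$ of them. So the sum equals (5), and
$$T_m(d,e)=\sum_{|S'|=e,\ |S\setminus S'|\le m}q^{\operatorname{inv}(S,S')}. \tag{7}$$
Substituting (7) successively in (6), and using $\operatorname{inv}(S_n,\emptyset)=0$, proves (1).

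### The degree

For $|S'|=e$ we have $\operatorname{inv}(S,S')\le e(k-e)$. Equality holds only for the initial segment of $<_S$, which satisfies $|S\setminus S'|=\max(d-e,0)$. Hence $T_m(d,e)$ is zero if $d-e>m$, and is otherwise monic of degree $e(k-e)$.

The nonzero terms of (6) are thus those with
$$d_i-d_{i+1}\le m_i\qquad(1\le i\le n), \tag{8}$$
and each is monic of degree $\sum d_i(k-d_i)$. Condition (8) implies $d_i\le\lambda_i'$, so $d_i(k-d_i)\le c_i(k-c_i)$. The sequence $(c_i)$ itself satisfies (8). This proves assertion 1.

### The leading coefficient

For even $k$, only $(c_i)$ attains the degree $\delta$.

Let $k=2h+1$. A sequence satisfying (8) attains $\delta$ exactly when $d_i=\lambda'_i$ whenever $\lambda_i'\le h$, and $d_i\in\{h,h+1\}$ otherwise. For a sequence of this form, (8) is automatic when $m_i>0$ or $\lambda'_i\le h$. The remaining conditions say that, for each $j>h$, the sequence is weakly increasing on the $\lambda_j-\lambda_{j+1}$ indices $i$ with $\lambda_i'=j$. This leaves $\lambda_j-\lambda_{j+1}+1$ choices for each $j>h$, independently. Assertion 2 follows.

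### Strict positivity

Put $\delta_j=\sum_{i\ge j}c_i(k-c_i)$. The sequence $(0,\dots,0,c_j,\dots,c_n)$ satisfies (8). Its term in (6) is $\binom{k}{c_j}_q$ times a monic polynomial of degree $\delta_{j+1}$ with non-negative coefficients. That term therefore contains $q^a$ for all $\delta_{j+1}\le a\le\delta_j$. These intervals cover $[0,\delta]$, which proves assertion 3. ∎

**Examples.** For $k=2$,
$$T_0=\begin{pmatrix}1&q+1&1\\0&q&1\\0&0&1\end{pmatrix},\qquad T_1=\begin{pmatrix}1&q+1&1\\1&q+1&1\\0&q+1&1\end{pmatrix},$$
and for $m\ge2$ every row of $T_m$ is $(1,q+1,1)$. Thus
$$N_{(3,1),2}=(T_0T_1T_0T_1)(0,0)=q^3+5q^2+7q+4,$$
in agreement with the table in [AP].

For triples,
$$N_{(2,1),3}=2q^4+4q^3+7q^2+5q+4,$$
which equals $106$ at $q=2$. As a check, the eight automorphisms of $\mathbb Z/4\oplus\mathbb Z/2$ fix $8,4,4,4,4,4,2,2$ elements. Burnside's lemma gives $(8^3+5\cdot4^3+2\cdot2^3)/8=106$.

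## 4. Proof of Theorem 2

### Part (a)

The inequalities defining $\mathcal W_\lambda$ give
$$C_w=\{a\in A_\lambda:\ \pi^{\lambda_j-w_j}a\in\pi^{\lambda_j}A_\lambda\text{ for all }j\}.$$
Indeed, the inclusion $\subseteq$ follows from $\lambda_j-w_j+w_l\ge\min(\lambda_j,\lambda_l)$. The reverse inclusion follows by looking at the $j$th coordinate in the $j$th condition.

Write $A_\mu=R^k/K$, and for a chain put $M_i=R^k/L_i$. By Proposition 5 we must count the admissible chains with $L_n\supseteq K$ and $\pi^{\lambda_j-w_j}M_{\lambda_j}=0$ for all $j$. The latter conditions depend only on the types of the modules $M_i$.

We build the chain backwards. The number of $L_n\supseteq K$ with $M_n$ of a given type is a sum of Hall polynomials [Ma, II.4]. It therefore lies in $\mathbb Z[q]$ and is independent of $R$.

Given $L_{i+1}\subseteq L_i$, define the *state* to be $(M_i,U_i)$, where
$$U_i=\{x\in R^k:\pi x\in L_{i+1}\}/L_i\subseteq M_i[\pi].$$
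The initial state is $(M_n,M_n[\pi])$. In a state $(M,U)$, choosing $L_{i-1}$ amounts to choosing a subspace $W=L_{i-1}/L_i$ of $M[\pi]$. Condition (4) becomes $\dim(W\cap U)\le m_i$, and the next state is $(M/W,\,M[\pi]/W)$. At the end we require $M_0=0$.

To classify the states, let $M=A_\nu$, with standard generators $e_a$ and socle basis $s_a=\pi^{\nu_a-1}e_a$. The group $\operatorname{Aut}(M)$ acts on $M[\pi]$ through the full stabilizer of the flag $(M[\pi]\cap\pi^jM)_j$. This is because, for $\nu_b\ge\nu_a$, the homomorphism $e_a\mapsto\pi^{\nu_b-\nu_a}e_b$ induces $s_a\mapsto s_b$.

Hence a pair $(M,W)$ is classified by $\nu$ and the relative position of $W$ to this flag. Call these data its *type*. Every such pair is isomorphic to $(A_\nu,\langle s_a:a\in J\rangle)$ for some $J$. The next state is then obtained by lowering $\nu_a$ by one for each $a\in J$ and taking the subspace $\langle s_a:a\notin J\rangle$. So its type is determined by the type of $(M,W)$, by a rule independent of $R$.

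Finally, consider the number of $W$ having prescribed relative positions to the flag and to $U$. This is a structure constant of a $q$-Schur algebra. By [BLM, §1] it is a polynomial in $\mathbb Z[q]$ depending only on the three relative positions involved. The required count is a finite sum of products of these polynomials and Hall polynomials. Taking $\mu=(n^k)$ gives the case of $C_w^k$. ∎

### Part (b)

The elements $\pi^{\lambda_j-s}e_j$ form a basis of $C$ over $R/\pi^s$. In this basis, $G_\lambda$ acts through the full group of invertible upper triangular $3\times3$ matrices. It preserves the flag $(C\cap\pi^{\lambda_j-s}A_\lambda)_j$, and an invertible upper triangular matrix $(a_{ij})$ is induced by $e_j\mapsto\sum_{i\le j}a_{ij}\pi^{\lambda_i-\lambda_j}e_i$.

Regard an element of $C^2$ as a $3\times2$ matrix, and take the spans of its last one, two and three rows. Generators of a cyclic module differ by units. Therefore the orbits correspond bijectively to the flags
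$$0=Z_0\subseteq Z_1\subseteq Z_2\subseteq Z_3\subseteq(R/\pi^s)^2$$
in which each $Z_i/Z_{i-1}$ is cyclic, possibly zero.

**Claim.** The quotient of $R/\pi^{b+g}\oplus R/\pi^b$ by a cyclic submodule $Z$ has type $(b+a,b-j)$ with $0\le a\le g$ and $0\le j\le b$. The number of $Z$ giving this type is
$$q^j\bigl(1-\varepsilon+\varepsilon\mathbf 1_{a=0}+\varepsilon\mathbf 1_{a=g}\bigr),\qquad \varepsilon=q^{-1}\mathbf 1_{j>0}. \tag{9}$$

*Proof of the claim.* If $Z=R(x,y)$, the smaller part of the quotient is $\min(b,\operatorname{val}x,\operatorname{val}y)$. The larger part is then determined by the length of $Z$. For $j=0$ the only possibility is $Z=R(\pi^{b+a},0)$. For $j>0$ there are three disjoint cases.

- $Z=R(\pi^{b-j},y)$ with $\operatorname{val}y\ge b-j$. Here $a=0$, and there are $q^j$ submodules.
- $Z=R(x,\pi^{b-j})$ with $\operatorname{val}x>b-j$ and $\pi^jx=0$. Here $a=g$. There are $q^j$ submodules if $g>0$, and $q^{j-1}$ if $g=0$.
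- $Z=R(x,\pi^{b-j})$ with $\operatorname{val}x=b-j+a$ and $0<a<g$. There are $(q-1)q^{g-a+j-1}$ such $x$, and each submodule arises from $q^{g-a}$ of them.

This proves the claim.

The weights (9) are symmetric under $a\mapsto g-a$, and their sum over $a$ is $q^j(1+\varepsilon+(1-\varepsilon)g)$. The two parts of the quotient differ by $a+j$.

Apply the claim three times, starting from $b=s$ and $g=0$. Let the successive values of $j$ be $j_1,j_2,j_3$, so that $j_1+j_2+j_3\le s$. At the second step $g=j_1$. The total weight of the third step is an affine function of the second step's parameter $a$, so by symmetry we may replace that parameter by $j_1/2$. Thus
$$|G_\lambda\backslash C^2|=\sum_{e=0}^s q^e\,\Omega_e(q^{-1}),$$
where, with $\varepsilon_i=t\,\mathbf 1_{j_i>0}$,
$$\Omega_e(t)=\sum_{j_1+j_2+j_3=e}(1+\varepsilon_1)\bigl(1+\varepsilon_2+(1-\varepsilon_2)j_1\bigr)\bigl(1+\varepsilon_3+(1-\varepsilon_3)(j_2+j_1/2)\bigr).$$

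The $O(e)$ triples with a zero entry contribute $O(e^3)$ to each coefficient. Summing over all triples, we have $\sum j_1j_2=\sum\binom{j_1}2=\binom{e+2}4$. Hence, coefficientwise,
$$\Omega_e(t)=\frac{e^4}{12}(1+t)(1-t)^2+O(e^3)=\frac{e^4}{12}(1-t-t^2+t^3)+O(e^3).$$
The coefficient of $q^{s-2}$ in $|G_\lambda\backslash C^2|$ is therefore
$$[t^0]\Omega_{s-2}+[t^1]\Omega_{s-1}+[t^2]\Omega_s=-\frac{s^4}{12}+O(s^3).\qquad∎$$

## 5. Proof of Theorem 3

We first encode $X$ by conditions on minors. This is a version of the von Staudt–Mnëv construction, used for point counts by Belkale and Brosnan [BB]. We then recover these conditions from the fixed points of automorphisms. For a different universality result on orbit counts, see [Ro].

**Lemma 6.** There are integers $b,c$ and a list of conditions on a $b\times b$ matrix $Y$, each requiring a specified minor to be zero or to be nonzero, such that over every finite field $F$ the number of solutions is $q^c(q-1)^{2b-1}|X(F)|$.

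*Proof.* After introducing variables for intermediate results, we may assume that every equation has the form $x=1$, $xy=z$ or $x+y=z$. These equations express the vanishing of
$$\begin{vmatrix}x&1\\1&1\end{vmatrix},\qquad\begin{vmatrix}x&z\\1&y\end{vmatrix},\qquad\begin{vmatrix}1&0&x\\0&1&y\\1&1&z\end{vmatrix}.$$
Reserve disjoint diagonal blocks of $Y$: one for each equation, and a $1\times1$ block for each variable. Add a border consisting of a row $0$ and a column $0$.

Suppose first that all border entries equal $1$. Then each condition of the form
$$Y_{ij}=0,\qquad Y_{ij}=1,\qquad Y_{ij}=Y_{ij'},\qquad Y_{ij}=Y_{i'j}$$
is the vanishing of a minor of size at most two.

In each equation block, impose its constant entries and the vanishing of its determinant. If a variable has its own block at $(a,a)$ and occurs at $(i,j)$ in an equation block, impose $Y_{aa}=Y_{aj}=Y_{ij}$. The entry $Y_{aj}$ lies outside all blocks and is tied to no other variable. If $c$ entries outside the blocks and the border remain unconstrained, there are $q^c|X(F)|$ solutions.

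Now require only that the border entries be nonzero. Scaling rows and columns preserves the vanishing of minors, so the count is multiplied by $(q-1)^{2b-1}$. ∎

Put $r=2b$, and for $1\le j\le r$ put
$$\lambda_j=3r+1-2j,\qquad v_j=r+1-j.$$
Write $A=A_\lambda$ and $G=G_\lambda$.

Call a function of $R$ *expressible* if, for this $\lambda$ and some $k$, it is a linear combination of the kind in Theorem 3. We can increase $k$ by adding factors $\{0\}$, so sums of expressible functions are expressible. We must show that $|X(F)|$ is expressible.

**Step 1: fixed-point statistics.** For $S\subseteq[r]$, the vector $(v_j-\mathbf 1_{j\in S})_j$ lies in $\mathcal W_\lambda$, because its consecutive differences lie in $\{0,1,2\}$. Let $D_S$ be the corresponding characteristic submodule. Let $\xi_S(g)$ be the number of fixed points of $g\in G$ on $D_S$.

By Burnside's lemma,
$$\frac1{|G|}\sum_{g\in G}\xi_{S_1}(g)\cdots\xi_{S_k}(g)=|G\backslash(D_{S_1}\times\dots\times D_{S_k})|.$$
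This is expressible, as we see by decomposing each $D_{S_i}$ into orbits.

Each $\xi_S$ takes values in $\{1,q,\dots,q^{|\lambda|}\}$. The indicator function of the event $\xi_S=q^a$ is therefore
$$\prod_{0\le i\le|\lambda|,\ i\ne a}\frac{\xi_S-q^i}{q^a-q^i}.$$
Multiply these indicators over all $S$ and average over $G$. It follows that the proportion of $g\in G$ for which all the $\xi_S(g)$ equal prescribed powers of $q$ is expressible.

**Step 2: ranks of sets of columns.** Let $H$ be the pointwise stabilizer of $D_\emptyset$. It is defined by the condition $\xi_\emptyset(g)=|D_\emptyset|$.

The elements of $H$ are exactly the maps $g=1+\phi$, where the images $\phi(e_j)\in A[\pi^{v_j}]$ are arbitrary. Indeed, $v_j\le r<\lambda_i$ for all $i,j$. So any such $\phi$ maps $A$ into $\pi A$, and $1+\phi$ is invertible.

For $g\in H$, let $Z(g)$ be the $r\times r$ matrix whose $j$th column is
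$$\pi^{v_j-1}\phi(e_j)\in A[\pi]\cong F^r.$$
The homomorphisms $\pi^{v_j-1}:A[\pi^{v_j}]\to A[\pi]$ are surjective. Hence every matrix arises from exactly $|H|q^{-r^2}$ elements of $H$.

The elements $\pi^{v_j-1}e_j$, $j\in S$, give a basis of $D_S/D_\emptyset$. Writing $Z_S$ for the submatrix of columns indexed by $S$, we get
$$\xi_S(g)=|D_\emptyset|\,q^{|S|-\operatorname{rank}Z(g)_S}\qquad(g\in H).$$

Both $|H|$ and $|D_\emptyset|$ are fixed powers of $q$. Since $\lambda$ has distinct parts, $|G|$ is a fixed power of $q$ times $(q-1)^r$ [Ma, II.1]. By Step 1, the number of matrices $Z$ with prescribed values of all the ranks $\operatorname{rank}Z_S$ is expressible. By summation, the same holds for any fixed set of conditions on these ranks.

**Step 3: minors.** A $2b\times 2b$ matrix $Z$ of rank $b$ whose first $b$ columns are independent factors uniquely as
$$Z=Z_0\,(I_b\mid Y),$$
where $Z_0$ is a $2b\times b$ matrix of rank $b$. There are $\prod_{i=0}^{b-1}(q^{2b}-q^i)$ choices of $Z_0$.

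The minor of $Y$ with rows $I$ and columns $J$ vanishes exactly when the columns of $Z$ indexed by $([b]\setminus I)\cup(b+J)$ are dependent. Step 2 and Lemma 6 now show that $|X(F)|$ is expressible.

**Step 4: the last assertion.** Take $X$ to be the equation $x^3=2$. Suppose that all the orbit counts that occur were polynomial on residue classes. Then, for some $N$ divisible by $3$, the number $|X(\mathbb F_p)|$ would be a rational function of $p$ on the primes $p\equiv1\pmod N$. It takes only finitely many values, so it would be constant there.

However, $x^3-2$ is irreducible over the abelian field $\mathbb Q(\zeta_N)$. By Chebotarev's theorem, infinitely many of these primes give three roots and infinitely many give none. This is a contradiction. ∎

## 6. Proof of Theorem 4

### Part (a)

The homothety classes of lattices in $\operatorname{Frac}(R)^2$ are the vertices of a regular tree of valency $|F|+1$ [Se, II.1]. Root it at $o=[R^2]$, and write $d$ for its distance function.

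For $L\subseteq R^2$ of finite colength $\ell(L)$, consider the pair $([L],\ell(L))$. This gives a bijection from such submodules onto the pairs $(v,\ell)$ for which $\ell-d(o,v)$ is even and non-negative. Multiplication by $\pi$ becomes $(v,\ell)\mapsto(v,\ell+2)$.

Suppose $L'$ has elementary divisors $\pi^a,\pi^b$ relative to $L$, where $a\ge b$ are integers. Then $d([L],[L'])=a-b$ and $\ell(L')-\ell(L)=a+b$. Hence
$$L'\subseteq L\iff b\ge0\iff\ell(L')-\ell(L)\ge d([L],[L']).$$

The rooted trees for $R$ and $R'$ are isomorphic. An isomorphism between them therefore induces an isomorphism between the posets of submodules of finite colength in $R^2$ and $R'^2$. This isomorphism preserves colengths and finite intersections, and commutes with multiplication by the uniformizers.

A chain has only finitely many distinct terms, so its intersections at limit ordinals are preserved as well. Thus admissible chains correspond to admissible chains, and Proposition 5 finishes the proof. ∎

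### Part (b)

Put $\overline R=R/\pi^2$ and $A=\overline R^{\,k}$. A $k$-tuple in $A$ is a homomorphism $x:\overline R^{\,k}\to A$. Since $A$ is an injective $\overline R$-module, $x$ degenerates to $y$ exactly when $\ker x\subseteq\ker y$. Every quotient of $\overline R^{\,k}$ embeds in $A$. So the poset of orbits is the lattice of submodules of $\overline R^{\,k}$.

By the existence of Hall polynomials [Ma, II.4], the two lattices in the statement have the same finite number of comparable pairs. An order-preserving bijection would therefore be an isomorphism. We rule this out by von Staudt's construction of addition; compare Baer [Ba].

Suppose $\theta$ is an isomorphism from the lattice for $\mathbb F_p[t]/t^2$ to the lattice for $\mathbb Z/p^2$. A submodule is free of rank one exactly when its own submodules form a three-element chain. Thus $\theta\langle e_i\rangle=\langle f_i\rangle$ for $i=1,2,3$, where $f_1,f_2,f_3$ are linearly independent over $\mathbb Z/p^2$.

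A common complement of two summands in their direct sum is the graph of an isomorphism between them. After rescaling $f_3$ and then $f_2$, we may therefore assume that
$$\theta\langle e_1+e_3\rangle=\langle f_1+f_3\rangle,\qquad\theta\langle e_2-e_3\rangle=\langle f_2-f_3\rangle.$$
Then $\theta$ intertwines the operation
$$\Phi(M)=\Bigl(\bigl((M+\langle e_3\rangle)\cap\langle e_1+e_3,\,e_2\rangle\bigr)+\langle e_2-e_3\rangle\Bigr)\cap\langle e_1,e_2\rangle$$
with the same operation defined using the $f_i$.

Over either ring, this operation sends $\langle e_1+je_2\rangle$ to $\langle e_1+(j+1)e_2\rangle$, and likewise for the $f_i$. Applying it $p$ times gives
$$\langle f_1\rangle=\theta\langle e_1\rangle=\theta\langle e_1+pe_2\rangle=\langle f_1+pf_2\rangle.$$
This is false over $\mathbb Z/p^2$. ∎
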